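\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof for the complexity of the hypercubic billiard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\'edaride and Hubert proved that the number of words of length $n$ produced by the billiard in the $d$-dimensional cube has order $n^{3d-3}$. We give a short, elementary and self-contained proof, with explicit constants. Both bounds come from counting the words directly.

\medskip
\noindent R\'ESUM\'E: Nous donnons une preuve courte et \'el\'ementaire, avec des constantes explicites, du th\'eor\`eme de B\'edaride et Hubert selon lequel le nombre de mots de longueur $n$ du billard cubique en dimension $d$ est de l'ordre de $n^{3d-3}$.
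\end{abstract}

\maketitle

{\bf Keywords}: Billiard words, complexity, arithmetic progressions, hyperplane arrangements.

AMS codes: 37B10; 37C83; 68R15; 05A16.

\section{Introduction}

A point travels in a straight line inside the cube $[0,1]^d$, $d\geq2$, and is reflected each time it meets the boundary. Write the letter $i$ whenever it hits one of the two faces orthogonal to the $i$-th axis. The complexity $p(n,d)$ is the number of words of length $n$ that can be written in this way, over all starting points and all directions.

When a generic direction is fixed, the number of words is known exactly. This is due to Morse and Hedlund \cite{MH} for the square, to Arnoux, Mauduit, Shiokawa and Tamura \cite{AMST} for $d=3$, and to Baryshnikov \cite{Ba} for all $d$. When the direction is free, the square has an exact formula of order $n^3$; see Lipatov \cite{Li}, Mignosi \cite{Mi}, and Berstel and Pocchiola \cite{BP}. Cassaigne, Hubert and Troubetzkoy \cite{CHT} obtained cubic growth in every rational convex polygon, and Athreya, Hubert and Troubetzkoy \cite{AHT} found the asymptotics for regular polygons.

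In higher dimension, B\'edaride and Hubert \cite{BH} showed that $p(n,d)$ lies between two positive multiples of $n^{3d-3}$. Theirs is the only proof we know. It expresses the second difference of $p$ through bispecial words, relates these words to generalized diagonals, and studies the quadratic equations of the diagonals. Each of the two bounds then requires an induction on $d$, starting from the known result for the square. We prove their theorem without these tools, in the following form.

\begin{theorem}\label{main}
For all $d\geq2$ and $n\geq1$,
$$\Big(\frac{n}{14d}\Big)^{3d-3}\leq p(n,d)\leq (dn)^{3d-3}.$$
\end{theorem}

\subsection{Overview of the proof}
A billiard word records how $d$ arithmetic progressions interleave. In Section \ref{sup} we fix the number $n_i$ of occurrences of each letter, which can be done in $O(n^{d-1})$ ways. The key observation is that the $k$-th letter $i$ must then be read during the $k$-th of $n_i$ equal parts of the time interval. This leaves only $O(n)$ comparisons undecided. They are affine in $2d-2$ parameters, so they have $O(n^{2d-2})$ possible outcomes. In Section \ref{inf} we use one coordinate as a clock. Each of the other $d-1$ coordinates is chosen independently among about $n^3$ affine functions, and the word remembers every choice.

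Several ideas are borrowed. Grouping trajectories by their ends and then counting the cells of an arrangement is the scheme of the upper bound in \cite{BH}, where it is applied to bispecial words; projections also underlie the lower bound there. For $d=2$, words are counted as cells of a line arrangement in \cite{BP}. Recovering a rational line from its digitization, and describing a digital line in space by planar projections, are familiar in digital geometry \cite{DS,Kim}. The two lemmas of Section \ref{back} are classical, and we include their proofs.

\section{Background}\label{back}

\subsection{Billiard}
By unfolding, the billiard trajectories are the images of the lines $x(t)=x+t\omega$ of $\mathbb{R}^d$ under the map which replaces each coordinate by its distance to $2\mathbb{Z}$. The letter $i$ is read at the times $t$ for which $x_i(t)\in\mathbb{Z}$. If $\omega_i\neq0$, these times form a two-sided arithmetic progression. If $\omega_i=0$, the letter $i$ is never read, since we exclude motion inside a face. The reflection is undefined when two coordinates are integers at once; any other collision is called \emph{regular}.

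\begin{definition}
A billiard word of length $n$ is the list of the letters read at $n$ consecutive collisions, all regular, of a trajectory. The number of such words is $p(n,d)$.
\end{definition}

A change of time $t\mapsto\lambda t+\mu$ with $\lambda>0$ does not alter the words.

\begin{remark}
The trajectories built in Section \ref{inf} are regular at all times, so Theorem \ref{main} also holds if only such trajectories are allowed. Indexing by the number of iterations of the billiard map shifts $n$ by one, which affects only the constants.
\end{remark}

\subsection{Geometry}
\begin{lemma}\label{signs}
Let $\ell_1,\dots,\ell_H$ be affine functions on $\mathbb{R}^D$. At the points where none of them vanishes, the vector of their signs takes at most $(H+1)^D$ values.
\end{lemma}

\begin{proof}
This is clear if $H=0$ or $D=0$, and we use induction on $H$. The first $H-1$ functions give at most $H^D$ sign vectors, each taken on a convex set. If such a vector extends in two ways, then $\{\ell_H=0\}$ is a hyperplane which meets this set. By the induction hypothesis inside the hyperplane, this happens for at most $H^{D-1}$ vectors. Finally $H^D+H^{D-1}\leq(H+1)^D$.
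\end{proof}

\subsection{Number theory}
Let $\phi$ be Euler's function.

\begin{lemma}\label{totient}
For every integer $M\geq1$ we have $\sum_{q\leq M}q\,\phi(q)\geq M^3/36$.
\end{lemma}

\begin{proof}
At most $\sum_{g\geq2}(M/g)^2\leq\frac23M^2$ pairs in $\{1,\dots,M\}^2$ have a common factor. By symmetry, at least half of the coprime pairs $(s,q)$ satisfy $s\leq q$, so $\sum_{q\leq M}\phi(q)\geq M^2/6$. The Cauchy--Schwarz inequality gives
\[\sum_{q\leq M}q\,\phi(q)\geq\sum_{q\leq M}\phi(q)^2\geq\frac1M\Big(\frac{M^2}{6}\Big)^2.\qedhere\]
\end{proof}

\section{Upper bound}\label{sup}

The upper bound will follow from this estimate.

\begin{proposition}\label{upper}
Let $n_1,\dots,n_d\geq0$ be integers with sum $n\geq1$. At most $(dn)^{2d-2}$ billiard words contain each letter $i$ exactly $n_i$ times.
\end{proposition}

We first locate the terms of a progression.

\begin{lemma}\label{window}
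Let $t_k=a+kb$, $k\in\mathbb{Z}$, with $b>0$. Suppose that the terms lying in $(0,1)$ are exactly $t_1,\dots,t_m$, where $m\geq1$. Then
$$\frac{k-1}{m}<t_k<\frac km\qquad(1\leq k\leq m).$$
\end{lemma}

\begin{proof}
We have $t_0\leq0<t_1$ and $t_m<1\leq t_{m+1}$. Therefore
\[t_k=\Big(1-\frac km\Big)t_0+\frac km\,t_m<\frac km,\]
\[t_k=\Big(1-\frac{k-1}m\Big)t_1+\frac{k-1}m\,t_{m+1}>\frac{k-1}m.\qedhere\]
\end{proof}

\subsection{Proof of Proposition \ref{upper}}
Take a trajectory producing such a word, and change time so that the $n$ collisions of the word are exactly the collisions in $(0,1)$. For each letter $i$ with $n_i\geq1$, the $k$-th occurrence of $i$ is read at a time $a_i+kb_i$, where $b_i>0$. By Lemma \ref{window} this time belongs to the window
$$W_{i,k}=\Big(\frac{k-1}{n_i},\frac{k}{n_i}\Big),\qquad 1\leq k\leq n_i,$$
which does not depend on the word. The order of two occurrences with disjoint windows is thus known in advance. Hence the word is determined by the signs of the nonzero numbers
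\begin{equation}\label{diff}
(a_i+kb_i)-(a_j+lb_j),\qquad i<j,\quad W_{i,k}\cap W_{j,l}\neq\emptyset.
\end{equation}

For fixed $i<j$, the nonempty sets $W_{i,k}\cap W_{j,l}$ are disjoint intervals. Their right endpoints are distinct and of the form $k/n_i$ or $l/n_j$, so there are at most $n_i+n_j$ of them. The number $H$ of expressions \eqref{diff} therefore satisfies
$$H\leq\sum_{i<j}(n_i+n_j)=(d-1)n\leq dn-1.$$

Fix a letter $h$ with $n_h\geq1$. Replacing each pair $(a_i,b_i)$ by $\big((a_i-a_h)/b_h,\,b_i/b_h\big)$ divides all the numbers \eqref{diff} by $b_h$, so it preserves their signs, and it turns $(a_h,b_h)$ into $(0,1)$. The word is now determined by the signs of $H$ affine functions of at most $2d-2$ variables, and these functions depend only on $n_1,\dots,n_d$ and $h$. By Lemma \ref{signs} there are at most $(H+1)^{2d-2}\leq(dn)^{2d-2}$ words. \qed

\section{Lower bound}\label{inf}

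We now construct many different words.

\begin{proposition}\label{lower}
If $M\geq1$ is an integer and $n\geq2dM$, then $$p(n,d)\geq(M^3/36)^{d-1}.$$
\end{proposition}

\begin{definition}
Let $\mathcal{F}$ be the set of functions $f(t)=(st+r)/q$, where $s,q,r$ are integers with
$$1\leq s\leq q\leq M,\qquad\gcd(s,q)=1,\qquad0\leq r<q.$$
\end{definition}

Different triples give different functions, so $\operatorname{card}\mathcal{F}=\sum_{q\leq M}q\,\phi(q)$.

\begin{lemma}\label{recover}
A function $f\in\mathcal{F}$ is determined by the integers $\lfloor f(k)\rfloor$, $1\leq k\leq2M$.
\end{lemma}

\begin{proof}
Suppose that $f,g\in\mathcal{F}$ give the same integers. Since $s$ is invertible modulo $q\leq M$, the function $f$ takes an integer value at some point of $\{1,\dots,M\}$ and at some point of $\{M+1,\dots,2M\}$. At both points $f=\lfloor g\rfloor\leq g$. As $f$ and $g$ are affine, $f\leq g$ on $[M,M+1]$. By symmetry $f=g$ on this interval, hence everywhere.
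\end{proof}

\subsection{Proof of Proposition \ref{lower}}
Fix $\varepsilon_1,\dots,\varepsilon_{d-1}\in(0,1/M)$ such that $1,\varepsilon_1,\dots,\varepsilon_{d-1}$ are linearly independent over $\mathbb{Q}$. To $(f_1,\dots,f_{d-1})\in\mathcal{F}^{d-1}$ associate the line
$$x(t)=\big(f_1(t)+\varepsilon_1,\ \dots,\ f_{d-1}(t)+\varepsilon_{d-1},\ t\big).$$
The letter $d$ is read at the integer times, and a letter $j<d$ is read at times in $\mathbb{Q}+\mathbb{Q}^*\varepsilon_j$. So all collisions are regular. Let $w$ be the word formed by the first $n$ letters read after time $0$.

Let $j<d$, and let $q$ be the denominator of $f_j$. The coordinate $x_j$ is increasing, and $0<\varepsilon_j<1/q$. Thus $0<x_j(0)<1$, and for every integer $k\geq1$ the number of letters $j$ read during $(0,k]$ is
$$\lfloor f_j(k)+\varepsilon_j\rfloor=\lfloor f_j(k)\rfloor\leq k.$$
In particular at most $2dM\leq n$ letters are read during $(0,2M]$, so they all belong to $w$. For $1\leq k\leq2M$, the integer $\lfloor f_j(k)\rfloor$ is therefore the number of letters $j$ which precede the $k$-th letter $d$ in $w$. By Lemma \ref{recover}, $w$ determines every $f_j$. Hence $p(n,d)\geq(\operatorname{card}\mathcal{F})^{d-1}$, and Lemma \ref{totient} concludes. \qed

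\section{Proof of the main theorem}
There are at most $(n+1)^{d-1}\leq(dn)^{d-1}$ vectors $(n_1,\dots,n_d)$ of nonnegative integers with sum $n$. Proposition \ref{upper} gives $p(n,d)\leq(dn)^{3d-3}$.

For $n<2d$ the lower bound follows from $p(n,d)\geq1$. For $n\geq2d$, apply Proposition \ref{lower} with $M=\lfloor n/(2d)\rfloor\geq n/(4d)$. Since $36\cdot4^3<14^3$, we obtain $p(n,d)\geq\big(n/(14d)\big)^{3d-3}$. \qed

\end{document}
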